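\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\renewcommand{\l}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathbf L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
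\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Operators with non-oscillating coefficients]
{Ordinary differential operators with non-oscillating coefficients:
absence of the singular continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric ordinary differential operators of arbitrary order
with matrix coefficients whose germs at the singular endpoints lie in a
Hardy field. We prove that no self-adjoint realization has singular
continuous spectrum, that the eigenvalues can accumulate only at
finitely many thresholds, and that the multiplicity of the absolutely
continuous spectrum is a step function, found by counting square
integrable solutions. Nothing is assumed about the growth of the
coefficients or about the characteristic roots. The proof combines the
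theory of maximal Hardy fields with the Schwarz lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

In the paper \cite{P} D. Pearson constructed Schr\"odinger operators on
the half-line whose potentials tend to zero and whose positive spectrum
is purely singular continuous. A. Kiselev \cite{Ki} later produced
singular continuous spectrum with potentials decaying almost as fast as
$x^{-1}$. In both papers the potentials oscillate. For a decaying
potential of bounded variation, on the contrary, the positive spectrum
is purely absolutely continuous, by a theorem of J. Weidmann \cite{W1}.

The problem we address is whether oscillation is \emph{necessary} for
singular continuous spectrum in the case of a general symmetric
expression
\begin{equation}\label{1.1}
\ell u=w(x)^{-1}\sum_{k=0}^m a_k(x)u^{(k)}
\end{equation}
with matrix coefficients. The classical way to say that several
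functions do not oscillate is to require that they lie in one
\emph{Hardy field}. This is a field of germs of real functions at
$+\infty$ which is closed under differentiation. Rational and algebraic
functions have this property. So do all Hardy's logarithmico-exponential
functions, and all functions definable in a given o-minimal structure on
the real field; see \cite{Ro}, \cite{ADH2}.

\vskip0.2cm
Beyond the second order, the spectral type has been determined for
particular classes of expressions, mainly by asymptotic integration; see
the books \cite{N}, \cite{E} for the method. The closest results are
those of Behncke, Hinton and Remling \cite{BHR} on almost constant
coefficients, and of Behncke \cite{B} and Behncke and Hinton \cite{BH},
where unbounded coefficients are admitted. Yafaev \cite{Y2} treated a
class of operators of arbitrary order by a Liouville transformation.
These papers allow perturbations which we do not consider, but they need
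hypotheses on the relative size of the coefficients or on the
characteristic roots. As the examples in \cite{BH} show, the outcome
depends on which terms of the expression compete. To our knowledge, the
question has remained open for general systems with rational
coefficients, and for scalar expressions of higher order with
logarithmico-exponential ones.

A related question goes back to Hartman and Wintner \cite{HW}. They
conjectured that a Schr\"odinger operator has no essential spectrum
where the eigenvalue equations have square integrable solutions. Remling
\cite{Re} disproved this: under their hypothesis the essential spectrum
can be any closed nowhere dense set.

\vskip0.2cm
In the present paper we settle the problem for all expressions
\eqref{1.1} with Hardy field coefficients and invertible $a_m$. We also
show that in this class the Hartman--Wintner conjecture holds, for
systems of any order, up to a finite set of points.

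Levinson's theorem does not apply directly in this generality. The
characteristic roots can live on many different scales and can coalesce
at infinity. The terms created by a diagonalizing transformation can
exceed the gaps between the roots. Finally, the dichotomy conditions need
not be uniform as the spectral parameter $\l$ approaches the real axis.

\vskip0.2cm
Here is an informal outline of the way around these difficulties. Each
endpoint is studied separately, as in Glazman's splitting method. Near an
endpoint we write the equation $\ell u=\l u$ as a first order system, in
coordinates in which a space of Weyl solutions for the single value
$\l=i$ is a fixed coordinate subspace. For canonical systems a
normalization of this kind is known as the Arov gauge, see \cite{BLY}. A
deep theorem of Aschenbrenner, van den Dries and van der Hoeven
\cite{ADH1}, \cite{ADH2} allows us to choose such coordinates without
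leaving the class of non-oscillating functions. This is the only place
where their theorem is needed.

The main observation is that no further unbounded transformation is
required. We freeze $x$ and apply the Schwarz lemma in the variable $\l$.
This bounds the spectral projections of suitable clusters of
characteristic roots for non-real $\l$, uniformly in $x$. The projections
are algebraic functions of $\l$, so the bounds persist on the real axis
outside a finite set. A bounded non-oscillating function has an
integrable derivative, and therefore the interaction between different
clusters is weak. This is enough to describe the solutions up to the real
axis.

\bigskip
The following notation is used throughout. We write $f\asymp g$ if $f/g$
lies between two positive constants, and $c,C$ denote positive constants.
A prime means differentiation in $x$. The function
$\gm_{a.c.}(\l;\BL)$ is the multiplicity of the absolutely continuous
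(a.c.) spectrum of a self-adjoint operator $\BL$.

\section{Setting of the problem. Results}\label{st}

\subsection{The operator $\BL$.}
Let $\Omega$ be a finite disjoint union of open intervals, bounded or
not. Each interval has two \emph{ends}, and we denote a typical end by
$b$. Let $m\ge1$, and let $w,a_0,\dots,a_m$ be $C^\infty$ functions on
$\Omega$ with values in $d\times d$ matrices, such that $w>0$ and
$\det a_m\ne0$ everywhere. We assume that the expression \eqref{1.1} is
symmetric on $C_0^\infty(\Omega;\C^d)$ with respect to the scalar product
$(u,v)=\int v^*wu\,dx$. Let $\BL_{\min}$ be the closure of this operator
and $\BL_{\max}$ its adjoint. A \emph{realization} of $\ell$ is any
self-adjoint extension $\BL$ of $\BL_{\min}$. Its boundary conditions
may couple different ends.

Put $n=md$ and $\hat u=(u,u',\dots,u^{(m-1)})\in\C^n$. By \emph{local
convergence} of functions $u_k$ we mean uniform convergence of $\hat u_k$
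on compact sets. Lagrange's identity reads
\begin{equation}\label{lag}
\{u,v\}'=i\bigl(v^*w\,\ell u-(\ell v)^*wu\bigr),\qquad
\{u,v\}:=\hat v^*Q\hat u.
\end{equation}
The matrix $Q(x)$ is Hermitian and invertible. Its entries are linear
combinations of the entries of the $a_k$ and of their derivatives. For
$u,v\in\CD(\BL_{\max})$ let $\{u,v\}_b$ be the limit of $\{u,v\}$ at a
right end $b$, and of $-\{u,v\}$ at a left end. Then
\[
\sum_b\{u,v\}_b=i\bigl((\ell u,v)-(u,\ell v)\bigr).
\]
For these facts and other generalities see \cite{N}, \cite{W2}.

\subsection{Tame ends.}
An end is \emph{regular} if it is finite and the above assumptions on the
coefficients hold up to it. Any end can be moved to $+\infty$ by taking
$x$, $-x$ or $|x-b|^{-1}$ as the new variable. The expression keeps the
form \eqref{1.1}, with the Jacobian included in $w$.

\begin{defn}
An end is \emph{tame} if, after this change of variable, the real and
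imaginary parts of all entries of $w,a_0,\dots,a_m$ belong to one Hardy
field.
\end{defn}

Let $n_b(\l)$ be the number of linearly independent solutions of
$\ell u=\l u$ near $b$ which are square integrable at $b$ (with the
weight $w$). It is constant in the half-plane $\im\l>0$.

\subsection{The spectrum of $\BL$.}
Our main result is the following.

\begin{thm}\label{main}
Suppose that each end is regular or tame. Then there is a finite set
$\CT\subset\R$ such that, for every realization $\BL$ of $\ell$:

\noindent{\rm1)} the singular continuous spectrum of $\BL$ is empty;

\noindent{\rm2)} the eigenvalues of $\BL$, including the embedded ones,
have finite multiplicity and do not accumulate at any point of
$\R\setminus\CT$;

\noindent{\rm3)} for almost all $\l\in\R$
\begin{equation}\label{mult}
\gm_{a.c.}(\l;\BL)=\sum_b\bigl(n_b(i)-n_b(\l)\bigr),
\end{equation}
and each term of this sum is constant on each component of
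$\R\setminus\CT$.
\end{thm}

The next statement is an immediate consequence.

\begin{cor}
Under the same assumptions, the essential spectrum of $\BL$ is a finite
union of closed intervals, possibly unbounded, and points. If
$n_b(\l)=n_b(i)$ for all ends $b$ and all $\l$ in an open interval, then
this interval contains at most finitely many points of the essential
spectrum.
\end{cor}

For example, let $w=I$ and let the $a_k$ be rational matrix functions
with $\det a_m\not\equiv0$. Theorem \ref{main} applies with $\Omega$
obtained from $\R$ by deleting the poles of the $a_k$ and the zeros of
$\det a_m$. The case $m=1$ of the theorem contains Dirac systems and
canonical systems with positive definite Hamiltonian. We note that the
proof does not give a practical procedure for finding $\CT$.

\subsection{The case of one end.}
Theorem \ref{main} is derived in section \ref{end} from the following
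local statement, to which sections \ref{au}--\ref{one} are devoted. In it
``solution'' means a solution of $\ell u=\l u$ in a fixed neighbourhood
$U$ of $b$ which stays away from the other ends.

\begin{thm}\label{loc}
Let $b$ be a regular or tame end. There is a finite set $\CT_b$ such that
each $\l_0\in\R\setminus\CT_b$ is the centre of a disc $D\subset\C$ with
the following properties.

\noindent{\rm1)} The number $r_b=n_b(i)-n_b(\l)$ is the same for all real
$\l\in D$. The square integrable solutions with real $\l\in D$, whose
Cauchy data at a fixed point have norm at most one, are uniformly square
integrable at $b$.

\noindent{\rm2)} For real $\l\in D$ there are a space $\CN_b(\l)$ of
solutions and a non-negative quadratic form $\gf_b$ of rank $r_b$ on it,
whose kernel is the space of all square integrable solutions. Let
$\l_k\to\l$, $\im\l_k>0$, and let square integrable solutions $u_k$ of
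$\ell u_k=\l_ku_k$ converge locally to $u$. Then $u\in\CN_b(\l)$ and
\[
2\im\l_k\int_U u_k^*wu_k\,dx\to\gf_b(u).
\]
If $\gf_b(u)=0$, then also $\{u_k,v\}_b\to\{u,v\}_b$ for all
$v\in\CD(\BL_{\max})$.

\noindent{\rm3)} The form $\gf_b$ still has rank $r_b$ on a subspace
$\CM_b(\l)\subset\CN_b(\l)$ with the following property. Each of its
elements is the local limit, as $\eps\downarrow0$, of square integrable
solutions $u_\eps$ of $\ell u_\eps=(\l+i\eps)u_\eps$ such that
$\{u_\eps,v\}_b=0$ for all $v\in\CD(\BL_{\max})$.
\end{thm}

For a regular end this is evident: $\CN_b(\l)$ consists of all solutions,
$\gf_b=0$ and $\CM_b(\l)=\{0\}$. So in sections \ref{au}--\ref{one} we
consider a tame end $b=+\infty$. All assertions there refer to
$x\ge x_0$, where $x_0$ is increased finitely many times.

\section{Auxiliary material}\label{au}

\subsection{Maximal Hardy fields.}
Fix a maximal Hardy field $K$ containing the real and imaginary parts of
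the entries of $w$ and $a_k$, and put $\K=K[i]$. The field $K$ is real
closed, so $\K$ is algebraically closed. Moreover, $K$ contains $\R$ and
the antiderivatives of its elements. Each element of $K$ is eventually
monotone and has a limit in $[-\infty,\infty]$; see \cite{Ro},
\cite{ADH2}. Hence for $f\in\K$
\begin{equation}\label{bv}
f=O(1)\ \Rightarrow\ \int^\infty|f'|<\infty;\qquad
f\to0\ \Rightarrow\ \int_x^\infty|f'|\le2|f(x)|.
\end{equation}

We need the following result of Aschenbrenner, van den Dries and van der
Hoeven, see section 7.4 of \cite{ADH1}. The version for scalar equations
is also stated in the introduction of \cite{ADH2}.

\begin{prop}\label{adh}
Let $N$ be an $n\times n$ matrix over $\K$. The system $y'=Ny$ has a
basis of solutions $e^{i\phi_j}f_j$, where $f_j\in\K^n$, $\phi_j\in K$,
and each of the germs $\phi_j$, $\phi_j-\phi_k$ is either zero or
unbounded.
\end{prop}

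Applied to $y'=i\psi'y$, this shows that $e^{i\psi}\in\K$ for each
bounded $\psi\in K$.

\subsection{Oscillating sums.}
The next lemma is an elementary relative of Boshernitzan's results
\cite{Bo} on uniform distribution.

\begin{lem}\label{osc}
Let $f_0,\dots,f_k\in\K$, and let $\theta_1,\dots,\theta_k\in K$ be
unbounded. If $f_0+\sum_{j\ge1}f_je^{i\theta_j}$ is bounded, then $f_0$
is bounded.
\end{lem}

\begin{proof}
Put $\theta_0=0$. After merging terms we may assume that all differences
of the phases are unbounded. If $f_0$ is unbounded, we divide by the
$f_j$ of largest modulus and obtain a relation
$\sum c_je^{i\theta_j}\to0$ with constants $c_j$, not all zero.

Take a shortest relation of this type, and multiply it by an exponential
so that one of its phases is zero. It has at least two terms. Use
$t=\max|\theta_j|$ as the variable. Then $d\theta_j/dt$ tends to a finite
limit $\omega_j$, and some $\omega_j$ is non-zero. Averaging the relation
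over $[t,t+L]$, we find that
\[
\limsup_{t\to\infty}\Bigl|\sum_{\omega_j=0}c_je^{i\theta_j}\Bigr|\le C/L
\]
for every $L>0$. This is a shorter non-trivial relation, a contradiction.
\end{proof}

\subsection{Dependence on the spectral parameter.}
Let $\F$ be a finite extension of the field $\K(\l)$ of rational
functions. Differentiation in $x$, with $\l'=0$, extends uniquely to
$\F$.

\begin{lem}\label{alg}
For each finite set $\CL\subset\F$ there is a finite set
$\Sigma\subset\C$ with the following property. Let $D$ be a disc whose
closure does not meet $\Sigma$. Then, for large $x_0$, the elements of
$\CL$ can be realized as functions on $[x_0,\infty)\times D$, of class
$C^1$ and holomorphic in $\l$. The realization respects differentiation
in $x$ and, for large $x$, any given algebraic identity. For fixed $\l$
the functions belong to $\K$. For each non-zero $f\in\CL$ there is a
positive $\gamma\in K$ such that
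\begin{equation}\label{unif}
|f(x,\l)|\asymp\gamma(x),\qquad x\ge x_0,\ \l\in D.
\end{equation}
\end{lem}

\begin{proof}
A non-zero polynomial $P\in\K[\l]$ is a product of an element of $\K$ and
of factors $\l-\alpha_j$, $\alpha_j\in\K$. Each $\alpha_j$ either
converges or tends to infinity in modulus. If $\overline D$ contains none
of the finite limits, then $P$ satisfies \eqref{unif} with some
$\gamma_P$.

Write the elements of $\CL$ as polynomials over $\K(\l)$ in a primitive
element $\theta$. For each non-zero $f\in\CL$ take an equation
$\sum_kP_kf^k=0$ with $P_k\in\K[\l]$ and $P_0\ne0$. Let $\Sigma$ consist
of the limits just described for the following polynomials: the non-zero
$P_k$, the denominators in the expressions through $\theta$, and the
leading coefficient and the discriminant of the minimal equation of
$\theta$. On the simply connected set $[x_0,\infty)\times D$ the latter
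equation has a continuous simple root. Substituting it for $\theta$ gives
the realization. For fixed $\l$ this root is a continuous root of a
polynomial that splits over $\K$, so it belongs to $\K$.

At each point $f\neq0$, and the two largest terms in $\sum_kP_kf^k$ are
comparable. Thus $|f|$ is within a constant factor of one of the finitely
many germs $(\gamma_{P_k}/\gamma_{P_l})^{1/(l-k)}$. The ratio of two such
germs tends to $0$, to $\infty$, or to a positive number. Since
$[x_0,\infty)\times D$ is connected, only mutually comparable germs can
occur when $x_0$ is large.
\end{proof}

By \eqref{unif}, \emph{an estimate $f=O(g(x))$ or $f=o(g(x))$ for
$f\in\CL$ that holds for one $\l\in D$ holds uniformly in $D$}.

\section{The choice of coordinates}\label{gauge}

Let $(p,q)$ be the signature of $Q$. Put $J=\diag(I_p,-I_q)$,
$[y,z]=z^*Jy$ and $[y]=[y,y]$. We write
$\|u\|_x^2=\int_x^\infty u^*wu$.

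\begin{lem}\label{arov}
There is an invertible matrix $T$ over $\K$ such that the vectors
$y_u=T^{-1}\hat u$ have the following properties.

\noindent{\rm a)} $\{u,v\}=[y_u,y_v]$, and the equation $\ell u=\l u$ is
equivalent to the system
\begin{equation}\label{sys}
y'=iJ(B+\l H)y
\end{equation}
for $y=y_u$. Here $B,H$ are Hermitian matrices over $\K$, and
$y_u^*Hy_u=u^*wu$.

\noindent{\rm b)} The subspace $\C^p\oplus0$ is invariant under
$iJ(B+iH)$.

\noindent{\rm c)} If $u$ and $\ell u$ are square integrable at infinity,
then $y_u$ is bounded.
\end{lem}

\begin{proof}
Let $\CS$ be the space of solutions of $\ell u=iu$, and put
$F_x(u,v)=\{u,v\}(x)$ for $u,v\in\CS$. By \eqref{lag}, the derivative of
$F_x(u,u)$ is $-2u^*wu$. So $F_x(u,u)$ is non-increasing, and it is
bounded exactly when $u$ lies in the subspace $\CS^2$ of square
integrable solutions. On $\CS^2$ the limit form $F_\infty$ exists, and
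\begin{equation}\label{flux}
F_x(u,u)=F_\infty(u,u)+2\|u\|_x^2.
\end{equation}

By Proposition \ref{adh}, $\CS$ is a direct sum of subspaces $\CS_\phi$,
where $\hat u\in e^{i\phi}\K^n$ for $u\in\CS_\phi$, and the differences
of the phases are unbounded. Let $u=\sum u_\phi\in\CS^2$. Lemma
\ref{osc}, applied to $F_x(u,u)$, shows that
$\sum_\phi F_x(u_\phi,u_\phi)$ is bounded. Each term is bounded above,
hence each term is bounded, and $u_\phi\in\CS^2$. Further, let
$u\in\CS^2\cap\CS_\phi$ and $v\in\CS^2\cap\CS_\psi$ with $\phi\ne\psi$.
Then $F_x(u,v)$ has the form $fe^{i(\phi-\psi)}$ with $f\in\K$, so its
limit must be zero. Consequently $\CS^2$ has an $F_\infty$-orthogonal
basis, each element of which lies in some $\CS_\phi$. Let $\CW$ be the
span of those elements for which $F_\infty(u,u)\ge0$.

We claim that $\dim\CW=p$. By \eqref{flux}, $F_x$ is positive definite on
$\CW$, so $\dim\CW\le p$. Conversely, for each large integer $k$ choose a
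$p$-dimensional subspace of $\CS$ on which $F_k\ge0$. On a limit point of
these subspaces all the forms $F_x$ are non-negative. This limit lies in
$\CS^2$, and $F_\infty\ge0$ on it. Hence $\dim\CW\ge p$.

The subspace $\{\hat v(x):v\in\CW\}$ is thus a maximal positive subspace
for $Q(x)$, and it is spanned by vectors from $\K^n$. Apply the
Gram--Schmidt process with the form $Q$ in this subspace, and with the
form $-Q$ in its $Q$-orthogonal complement. The resulting vectors are the
columns of a matrix $T$ over $\K$ with $T^*QT=J$. The equation becomes
$y'=(A_0+\l A_1)y$ with matrices over $\K$. Define $H$ by the last
equality in a). The identity \eqref{lag}, applied to two solutions with
arbitrary Cauchy data, gives $JA_0+A_0^*J=0$ and $JA_1=iH$. This proves
a). For $v\in\CW$ the vectors $y_v(x)$ fill $\C^p\oplus0$ at every $x$,
and b) follows.

To prove c), consider the minimal and the maximal operators $L_{\min}$,
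$L_{\max}$ of $\ell$ on $(x_0,\infty)$. Let $v\in\CW$ satisfy
$F_\infty(v,v)=0$; then $v$ is $F_\infty$-orthogonal to the whole of
$\CS^2=\ker(L_{\max}-i)$. Let $\chi$ be smooth, equal to $0$ near $x_0$
and to $1$ near infinity. By \eqref{lag}, $(\ell+i)(\chi v)$ is
orthogonal to $\ker(L_{\max}-i)$. So it equals $(L_{\min}+i)v_0$ for some
$v_0\in\CD(L_{\min})$. The difference $\chi v-v_0$ solves the homogeneous
equation and has zero Cauchy data at $x_0$. Therefore
$\chi v\in\CD(L_{\min})$, and $\{u,v\}(\infty)=0$ for all
$u\in\CD(L_{\max})$.

It follows that $|\{u,v\}(\infty)|\le C_uF_\infty(v,v)^{1/2}$ for all
$v\in\CW$. Now \eqref{lag} and \eqref{flux} yield
\[
|[y_u,y_v](x)|\le|\{u,v\}(\infty)|+
\bigl(\|\ell u\|_x+\|u\|_x\bigr)\|v\|_x
\le C_u'F_x(v,v)^{1/2}=C_u'|y_v(x)|.
\]
Hence the first $p$ coordinates of $y_u$ are bounded. So are the others,
because $[y_u]=\{u,u\}$ has a finite limit.
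\end{proof}

\section{The system with frozen coefficients}\label{fr}

It is convenient to make the weight positive definite. Take $\tau\in K$
with $\tau'=1+\tr H$, so that $\tau\geq1$ for large $x$, and put
\[
\eta=\tau'/\tau^2,\qquad \wt H=H+\eta I,\qquad
A=A(x,\l)=iJ(B+\l\wt H).
\]
Then $\|\wt H\|\le2\tau'$, and the system \eqref{sys} becomes
\begin{equation}\label{sys2}
y'=(A+R)y,\qquad R=-i\l\eta J,\qquad \int_x^\infty\eta=1/\tau(x).
\end{equation}
The subspace $\C^p\oplus0$ is invariant under $A(x,i)$, and
\begin{equation}\label{sym}
\re[Av,v]=-\im\l\cdot v^*\wt Hv,\qquad
JA(x,\l)J=-A(x,\bar\l)^*.
\end{equation}

\subsection{Non-real $\l$.}
We call the spectral subspaces of $A$ for the left and the right
half-planes \emph{stable} and \emph{unstable}.

\begin{lem}\label{res}
Fix $\l\notin\R$ and $\varkappa>0$. The matrix $A$ has no eigenvalues on
the imaginary axis. The form $\im\l\cdot[v]$ is positive on the stable
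subspace and negative on the unstable one. With constants independent of
$x$, each eigenvalue $\mu$ satisfies $|\re\mu|\le C\tau'$, and
\begin{equation}\label{resb}
\|(\zeta-A)^{-1}\|\le C/\dist(\zeta,\sigma(A))
\end{equation}
provided that $|\zeta-\mu|\ge\varkappa|\re\mu|$ for all
$\mu\in\sigma(A)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{sym}. For $v$ in the stable
subspace $V(\l)$, integration of \eqref{sym} along $e^{tA}v$ gives
\[
[v]=2\im\l\int_0^\infty|\wt H^{1/2}e^{tA}v|^2dt.
\]
The unstable subspace is treated similarly. So for $\im\l>0$ the space
$V(\l)$ has dimension $p$ and is the graph of a contraction
$Z(\l):\C^p\to\C^q$, which is holomorphic in $\l$. The invariant subspace
$\C^p\oplus0$ of $A(x,i)$ is positive, hence stable, and thus $Z(i)=0$.
By the Schwarz lemma
\[
\|Z(\l)\|\le|\l-i|/|\l+i|.
\]
By \eqref{sym}, $V(\bar\l)$ is the $J$-orthogonal complement of $V(\l)$,
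that is, the graph of $Z(\l)^*$. So in either half-plane
\begin{equation}\label{pos}
\pm[v]\ge c(\l)|v|^2,\qquad v\in V(\l),\quad \pm\im\l>0,
\end{equation}
with $c(\l)$ independent of $x$. Together with \eqref{sym}, this bounds
$|\re\mu|$ for the stable eigenvalues.

If $v=v_1+v_2$ with $v_1$ stable and $v_2$ unstable, then
\[
c|v_1|^2\le\pm([v_1]-[v_2])=\pm\re[v_1-v_2,v]\le(2|v_1|+|v|)|v|.
\]
Hence the stable projection $P(\l)$ is bounded uniformly in $x$.

Equip $V(\l)$ with the scalar product $\pm[\cdot,\cdot]$. It is uniformly
equivalent to the Euclidean one, and $\re A\le0$ with respect to it. In a
Schur basis $A|_{V}=\diag(\mu_k)+N$, where $N$ is strictly triangular.
The $2\times2$ minors of $\re A$ show that
$|N_{kl}|\le2|\re\mu_k\re\mu_l|^{1/2}$. With
$\Delta=\diag((\zeta-\mu_k)^{1/2})$ we have
\[
\zeta-A|_V=\Delta(I-\Delta^{-1}N\Delta^{-1})\Delta.
\]
The matrix $\Delta^{-1}N\Delta^{-1}$ is nilpotent, and its entries are at
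most $2/\varkappa$ in modulus. This gives the bound \eqref{resb} for
$(\zeta-A)^{-1}P$. Finally, by \eqref{sym} the unstable eigenvalues of
$A(\l)$ are obtained from the stable ones of $A(\bar\l)$ by the map
$\mu\mapsto-\bar\mu$, and
\[
J(\zeta-A(\l))^{-1}(I-P(\l))J=
-\bigl((-\bar\zeta-A(\bar\l))^{-1}P(\bar\l)\bigr)^*.
\]
This settles the unstable part.
\end{proof}

\subsection{The thresholds.}
Let $\F$ be the splitting field of $\det(\mu-A)$ over $\K(\l)$, and let
$\mu_1,\dots,\mu_r$ be the distinct roots. For $\G\subset\{1,\dots,r\}$
let $\Pi_\G$ be the corresponding spectral projection of $A$. Let $X_\G$
be the matrix over $\F$ such that
\begin{equation}\label{syl}
AX_\G-X_\G A=\Pi_\G'(I-\Pi_\G),\qquad X_\G=\Pi_\G X_\G(I-\Pi_\G).
\end{equation}
It exists and is unique, since $\Pi_\G'(I-\Pi_\G)=\Pi_\G\Pi_\G'$ and the
two blocks of $A$ have no common eigenvalue. The matrix $\wt H^{1/2}$ has
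entries in $\K$, because $K$ is real closed. Let $\CL$ consist of the
elements $\mu_j$, $\mu_j-\mu_k$, the entries of the matrices
\[
\Pi_\G,\quad (A-\mu_j)\Pi_\G,\quad
\frac{(A-\mu_j)\Pi_\G}{\mu_j-\mu_k},\quad \wt H^{1/2}\Pi_\G,\quad X_\G
\]
for all $\G$, $j$ and $k\ne j$, and the $x$-derivatives of all of these.
We define $\CT_b=\Sigma\cap\R$, where $\Sigma$ is given by Lemma
\ref{alg}.

Fix $\l_0\in\R\setminus\CT_b$, a disc $D$ centred at $\l_0$ as in Lemma
\ref{alg}, and a point $\l_1\in D$ with $\im\l_1>0$. The $\mu_j(x,\l)$
are now the distinct eigenvalues of $A(x,\l)$, and the $\Pi_\G$ are Riesz
projections. Below $D$ is shrunk several times, but Lemma \ref{alg} is
always applied in the original disc. Unless stated otherwise, estimates
are uniform in $x\ge x_0$ and $\l\in D$.

\subsection{Clusters.}
By Lemma \ref{res}, $\re\mu_j$ has a constant sign for $\im\l>0$. Denote
this sign by $-s_j$, and put
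\[
h_j(x)=|\re\mu_j(x,\l_1)|.
\]
Then $h_j\in K$ and $h_j\le C\tau'$. By \eqref{sym},
$-\overline{\mu_j(x,\bar\l)}=\mu_{j^*}(x,\l)$ for some index $j^*$. We
call $j$ \emph{elliptic} if $j^*=j$, and \emph{hyperbolic} otherwise.

For hyperbolic $j$ we have $2\re\mu_j=\mu_j-\mu_{j^*}\ne0$ on the real
axis. So the harmonic function $-s_j\re\mu_j$ is positive in the whole
disc. For elliptic $j$ this function is positive in the upper half-disc
and odd under reflection. Harnack's inequality, and its boundary version
in the second case, give in a smaller disc
\begin{equation}\label{har}
-s_j\re\mu_j\asymp
\begin{cases}h_j,& j\text{ hyperbolic},\\
h_j\im\l,& j\text{ elliptic};\end{cases}
\qquad |\partial_\l\mu_j|\le Ch_j.
\end{equation}

Write $j\sim k$ if $\mu_j-\mu_k=o(h_j)$. Evaluation at $\l_1$ shows that
then $h_j/h_k\to1$ and $s_j=s_k$. Evaluation at $\l_0$ shows that $j$ and
$k$ are of the same type. Thus $\sim$ is an equivalence relation, and by
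\eqref{unif}
\begin{equation}\label{gap}
|\mu_j-\mu_k|\ge c(h_j+h_k),\qquad j\not\sim k.
\end{equation}
From now on $\G$ denotes an equivalence class, which we call a
\emph{cluster}. We write $\mu_\G,h_\G,s_\G$ for $\mu_j,h_j,s_j$ with a
fixed $j\in\G$. A cluster is \emph{light} if $h_\G$ is integrable at
infinity, and \emph{heavy} otherwise. For a heavy cluster let $t_\G\in K$
be an antiderivative of $h_\G$. Then $t_\G\to\infty$ and
$t_\G\le C\tau$.

\begin{lem}\label{cl}
For each cluster
\begin{equation}\label{cl1}
\Pi_\G=O(1),\qquad (A-\mu_\G)\Pi_\G=O(h_\G),\qquad
\Pi_\G^*\wt H\Pi_\G=O(h_\G).
\end{equation}
For a heavy cluster
\begin{equation}\label{cl2}
\|X_\G\|+\int_x^\infty\|X_\G'\|=O(1/t_\G).
\end{equation}
For an elliptic cluster
\begin{equation}\label{cl3}
s_\G[v]\asymp|v|^2\quad(v\in\ran\Pi_\G),\qquad
(A-\mu_\G)\Pi_\G=o(h_\G),
\end{equation}
and for real $\l$ the projection $\Pi_\G$ is symmetric with respect to
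$[\cdot,\cdot]$.
\end{lem}

\begin{proof}
We omit the index $\G$. By Lemma \ref{alg} it is enough to prove
\eqref{cl1} and \eqref{cl2} for $\l=\l_1$. For a small fixed
$\varkappa$ and large $x$, the circle $|\zeta-\mu|=\varkappa h$ encloses
exactly the eigenvalues of the cluster. By \eqref{gap} and Lemma
\ref{res}, $(\zeta-A)^{-1}=O(1/h)$ on this circle. The Riesz integrals
give the first two bounds in \eqref{cl1}. For $v\in\ran\Pi$ it follows
that $\re[Av,v]=O(h)|v|^2$, and \eqref{sym} gives the third bound. Next,
\[
X=\frac1{2\pi i}\oint(\zeta-A)^{-1}\Pi'(I-\Pi)(\zeta-A)^{-1}d\zeta
=O(\|\Pi'\|/h).
\]
The entries of $\Pi'(\cdot,\l_1)$ are integrable by \eqref{bv}, while
$h/t=(\log t)'$ is not. All these germs lie in $\K$, so $\Pi'=o(h/t)$.
Hence $X=O(1/t)$, and \eqref{cl2} follows from \eqref{bv}.

Let the cluster be elliptic and $\l$ real. Its eigenvalues are imaginary,
so $J\Pi J=\Pi^*$ by \eqref{sym}. Passing to the limit from the upper
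half-plane in Lemma \ref{res}, we see that $s[\cdot]\ge0$ on $\ran\Pi$.
For $v\in\ran\Pi$ the Cauchy--Schwarz inequality gives
\[
|v|^2=[v,Jv]=[v,\Pi Jv]\le|[v]|^{1/2}|[\Pi Jv]|^{1/2}\le
C|[v]|^{1/2}|v|.
\]
This is the first relation in \eqref{cl3} for real $\l$. It persists in a
smaller disc, since $\Pi(x,\l)-\Pi(x,\l_0)=O(|\l-\l_0|)$ by Cauchy's
estimate. For $\l=\l_0$ the restriction of $A$ to $\ran\Pi$ is
skew-adjoint in the scalar product $s[\cdot,\cdot]$. Therefore
$\|(A-\mu)\Pi\|\le C\max_{k\in\G}|\mu_k-\mu|=o(h)$, and Lemma \ref{alg}
extends this to $D$.
\end{proof}

\subsection{Adapted norms.}
With each cluster we associate a bounded Hermitian matrix $G_\G(x,\l)$
which is uniformly positive on $\ran\Pi_\G$. For an elliptic cluster we
take $G_\G=s_\G J$. For a hyperbolic cluster with $\mu_\G=\mu_j$ put
\[
N=\frac{(A-\mu_j)\Pi_\G}{\mu_j-\mu_{j^*}},\qquad
G_\G=\sum_{k=0}^{n-1}\theta^{-2k}(N^k)^*N^k,
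\]
where $\theta>0$ is a small constant. Here $|\mu_j-\mu_{j^*}|\asymp h_j$,
by \eqref{har} at $\l_0$ and \eqref{unif}. So $N$ is bounded and its
eigenvalues tend to zero, whence $N^n=o(1)$. For large $x$ the norm of
$N$ in the metric $G_\G$ is therefore at most $\theta$. By \eqref{har} we
can choose $\theta$ so that
\begin{equation}\label{ly}
-s_\G\re(v^*G_\G Av)\ge ch_\G\,v^*G_\G v,\qquad v\in\ran\Pi_\G.
\end{equation}

By \eqref{bv} and Lemma \ref{alg} there is a positive integrable
$\rho\in K$ which majorizes $\eta$, all the $\|\Pi_\G'\|$ and
$\|G_\G'\|$, and the $h_\G$ of all light clusters. Put
\[
\delta(x)=\int_x^\infty\rho,\qquad
|y|_\G=\bigl((\Pi_\G y)^*G_\G\Pi_\G y\bigr)^{1/2}.
\]
Then $|y|_\G\asymp|\Pi_\G y|$ and $\sum_\G|y|_\G\asymp|y|$.

If $y$ solves \eqref{sys2}, then $v=\Pi_\G y$ satisfies
\begin{equation}\label{comp}
v'=Av+O(\rho|y|).
\end{equation}
The function $|y|_\G$ is locally Lipschitz, and so almost everywhere
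\begin{equation}\label{key}
\frac d{dx}|y|_\G=-s_\G k_\G|y|_\G+O(\rho|y|).
\end{equation}
The coefficient $k_\G$ depends on $x$ and on the solution, and has the
following properties.

(i) For a light cluster we can take $k_\G=0$, by \eqref{har} and
\eqref{cl1}.

(ii) For a heavy hyperbolic cluster $k_\G\ge ch_\G$, by \eqref{ly}.

(iii) For a heavy elliptic cluster
$k_\G=\im\l\cdot v^*\wt Hv/|y|_\G^2$, by \eqref{sym}. Moreover, by
\eqref{har} and \eqref{cl3}, $|k_\G|\ge c|\im\l|h_\G$ for all $x$ beyond
some point depending on $\l$.

\section{Proof of Theorem \ref{loc}}\label{one}

We identify a solution $u$ with $y=y_u$, and write $\|y\|_x=\|u\|_x$. Let
$\Pi_0$ be the sum of the $\Pi_\G$ over the light clusters. Let
$\Pi_\pm$ be the sums over the heavy elliptic clusters with
$s_\G=\pm1$, and $\Pi_{\rm st}$ the sum over the heavy hyperbolic
clusters with $s_\G=1$. The components $\Pi_\G y$ with heavy $\G$ are
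called the \emph{heavy components} of $y$.

\subsection{Two spaces of solutions.}
Let $\l\in D$ and $\im\l\ge0$. Define $\CM_b(\l)$ and $\CN_b(\l)$ as the
spaces of solutions such that $(I-P)y\to0$ as $x\to\infty$, where
\[
P=\Pi_{\rm st}+\Pi_+\quad\text{for }\CM_b(\l),\qquad
P=\Pi_{\rm st}+\Pi_++\Pi_0\quad\text{for }\CN_b(\l).
\]

\begin{lem}\label{sp}
In both cases, for each $x_1\ge x_0$ the map $y\mapsto Py(x_1)$ is a
bijection of the space onto $\ran P(x_1,\l)$, and
\begin{equation}\label{sp1}
|y(x)|\le C|Py(x_1)|,\qquad |(I-P)y(x)|\le C\delta(x)|Py(x_1)|,
\qquad x\ge x_1.
\end{equation}
Local limits of elements of these spaces, as $\l$ varies, belong to the
corresponding space. The solution depends continuously on $\l$ and
$Py(x_1)$ in the sense of local convergence. The same holds for
$\im\l\le0$ with $\Pi_-$ in place of $\Pi_+$.
\end{lem}

\begin{proof}
Let $y$ be any solution and $M=\max_{[x_1,L]}|y|$. We integrate
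\eqref{key} forward for the clusters contained in $P$, and backward for
the others. For $x_1\le x\le L$ this gives
\begin{align*}
|Py(x)|&\le C|Py(x_1)|+C\delta(x_1)M,\\
|(I-P)y(x)|&\le C|(I-P)y(L)|+C\delta(x)M.
\end{align*}
If $x_0$ is large, then $M\le C(|Py(x_1)|+|(I-P)y(L)|)$. Letting
$L\to\infty$, we obtain \eqref{sp1} and the injectivity. The same bound
shows that the problem with prescribed $Py(x_1)$ and $(I-P)y(L)=0$ is
uniquely solvable. A limit point of its solutions as $L\to\infty$ gives
the surjectivity. The estimates \eqref{sp1} survive passage to a local
limit. Together with the uniqueness, this proves the assertions on limits
and continuity.
\end{proof}

Let $y$ be a bounded solution, and let $\G$ be a heavy cluster which is
hyperbolic if $\l$ is real. By \eqref{key}, $k_\G|y|_\G$ is integrable,
and so $|y|_\G$ has a limit. Since $h_\G$ is not integrable, (ii) and
(iii) imply that
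\begin{equation}\label{dec}
\Pi_\G y\to0,\qquad x\to\infty.
\end{equation}

Suppose that $\im\l>0$. By \eqref{lag},
\begin{equation}\label{gr}
2\im\l\int_x^{x'}y^*Hy=[y](x)-[y](x'),
\end{equation}
so bounded solutions are square integrable. The converse is Lemma
\ref{arov}\,c). Hence, by \eqref{sp1} and \eqref{dec}, $\CN_b(\l)$ is the
space of all square integrable solutions, and
\begin{equation}\label{dim}
\dim\CN_b(\l)=n_b(i).
\end{equation}
The elements of $\CM_b(\l)$ tend to zero as $x\to\infty$.

Now let $\l$ be real. By Lemma \ref{sp}, \eqref{dim} remains valid. By
Lemma \ref{cl}, the range of an elliptic $\Pi_\G$ is $J$-orthogonal to
the ranges of all the other cluster projections. So $[\Pi_+y]$ is the sum
of $|y|_\G^2$ over the clusters in $\Pi_+$, and its derivative is
$O(\rho|y|^2)$ by \eqref{key}. We can therefore define
\[
\gf_b(y)=\lim_{x\to\infty}[\Pi_+y],\qquad y\in\CN_b(\l).
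\]
This form is non-negative, and its rank is at most $\rank\Pi_+$. If
$y\in\CM_b(\l)$ and $Py(x_1)=v\in\ran\Pi_+$, then
$\gf_b(y)=[v]+O(\delta(x_1)|v|^2)$. Taking $x_1$ large, we conclude that
\begin{equation}\label{rk}
\gf_b\text{ has rank }r_b:=\rank\Pi_+\text{ both on }\CM_b(\l)
\text{ and on }\CN_b(\l).
\end{equation}

\subsection{Square integrable solutions for real $\l$.}

\begin{lem}\label{l2}
Let $\l\in D$ be real. A solution $y$ is square integrable if and only if
$y\in\CN_b(\l)$ and $\gf_b(y)=0$. In this case all its heavy components
tend to zero, and $\|y\|_x\le\omega(x)|y(x_0)|$, where $\omega(x)\to0$
and $\omega$ does not depend on $\l$ or $y$.
\end{lem}

\begin{proof}
Let $y$ be square integrable. Then $M=\sup|y|$ is finite by Lemma
\ref{arov}\,c), and the heavy hyperbolic components tend to zero by
\eqref{dec}. Fix $x_1$ and put $v=\Pi_+y(x_1)$. For small $\eps\ge0$ let
$z_\eps\in\CM_b(\l+i\eps)$ be given by $Pz_\eps(x_1)=P(x_1,\l+i\eps)v$.
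For $\eps>0$ it tends to zero at infinity. Hence \eqref{gr} gives
$\eps\|z_\eps\|_{x_1}^2\le C|v|^2$, and \eqref{lag} gives
\[
|[y,z_\eps](x_1)|\le\eps\|z_\eps\|_{x_1}\|y\|_{x_1}\to0,\qquad
\eps\downarrow0.
\]
Using \eqref{sp1}, we obtain
\[
0=[y,z_0](x_1)=[v]+O(\delta(x_1)M|v|).
\]
By \eqref{cl3}, $|v|\le CM\delta(x_1)$. Thus $\Pi_+y\to0$. The same
argument in the lower half-disc shows that $\Pi_-y\to0$. So
$y\in\CN_b(\l)$ and $\gf_b(y)=0$.

Conversely, let $y\in\CN_b(\l)$ and $\gf_b(y)=0$. Then
$M=\sup|y|\le C|y(x_0)|$, and all heavy components tend to zero. By
\eqref{cl1},
\[
y^*Hy\le C\sum_\G h_\G|y|_\G^2,
\]
and we estimate the integral of each term over $(x,\infty)$. For a light
cluster it is at most $CM^2\delta(x)$.

For a heavy hyperbolic cluster, \eqref{key} and (ii) give
\[
\int_x^\infty h_\G|y|_\G^2\le CM\bigl(|y(x)|_\G+M\delta(x)\bigr).
\]
If $s_\G=-1$, then $|y(x)|_\G\le CM\delta(x)$. If $s_\G=1$, then for any
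$x'\in[x_0,x]$
\[
|y(x)|_\G\le CM\Bigl(\exp\Bigl(-c\int_{x'}^xh_\G\Bigr)+\delta(x')\Bigr).
\]
In both cases the integral is $M^2o(1)$, uniformly in $\l$.

For a heavy elliptic cluster we use a correction familiar from Kato's
proof of the adiabatic theorem \cite{K}. We omit the index $\G$ and put
$\xi=(\Pi+X)y\in\ran\Pi$. By \eqref{sys2} and \eqref{syl},
\[
\xi'=(A+\Pi')\xi+g,\qquad g=\bigl(X'-\Pi'X+(\Pi+X)R\bigr)y.
\]
Here $\int_x^\infty|g|\le CM/t(x)$, by \eqref{cl2}, \eqref{sys2} and the
inequality $t\le C\tau$. Further, $\re[A\xi,\xi]=0$ by \eqref{sym}, and
$[\Pi'\xi,\xi]=[\Pi\Pi'\Pi\xi,\xi]=0$. Hence the derivative of
$|[\xi]|^{1/2}$ is $O(|g|)$. Since $\xi\to0$, we get $|\xi|\le CM/t$, and
then $|\Pi y|\le CM/t$. Finally,
\[
\int_x^\infty h|\Pi y|^2\le CM^2\int_x^\infty t'/t^2=CM^2/t(x).\qedhere
\]
\end{proof}

By \eqref{dim}, \eqref{rk} and Lemma \ref{l2}, $n_b(\l)=n_b(i)-r_b$ for
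all real $\l\in D$. This proves assertion 1) of Theorem \ref{loc} and the
first sentence of assertion 2).

\subsection{Passage to the real axis.}
Let $\l_k$, $y_k=y_{u_k}$ and $y=y_u$ be as in assertion 2). Then
$y_k\in\CN_b(\l_k)$. By Lemma \ref{sp}, the $y_k$ are uniformly bounded
and $y\in\CN_b(\l)$. We claim that
\begin{equation}\label{light}
\sup_{x\ge x_0}|\Pi_0(x,\l_k)y_k(x)-\Pi_0(x,\l)y(x)|\to0.
\end{equation}
Indeed, for a light cluster put
$E(x,\l)=\exp\int_{x_0}^x\mu_\G(t,\l)\,dt$. By \eqref{har},
$|E|\asymp1$, and $E(x,\l_k)/E(x,\l)\to1$ uniformly in $x$. By
\eqref{cl1} and \eqref{comp}, the functions
$E(x,\l_k)^{-1}\Pi_\G(x,\l_k)y_k$ have derivatives $O(\rho)$, uniformly
in $k$. They converge locally, hence uniformly, and \eqref{light}
follows.

The heavy components of $y_k$ tend to zero, so \eqref{gr} gives
\[
2\im\l_k\|y_k\|_{x_0}^2=[y_k](x_0)-\lim_{x\to\infty}[\Pi_0y_k].
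\]
By \eqref{light}, the right-hand side tends to
$[y](x_0)-\lim_{x\to\infty}[\Pi_0y]$. The function $[y]$ is constant, and
$y-\Pi_+y-\Pi_0y\to0$. Since the ranges of $\Pi_+$ and $\Pi_0$ are
$J$-orthogonal, this difference equals $\gf_b(y)$.

If $\gf_b(y)=0$, then the heavy components of $y$ tend to zero as well.
For $v\in\CD(\BL_{\max})$ the vector $y_v$ is bounded by Lemma
\ref{arov}\,c). So
\[
\{u_k,v\}_b-\{u,v\}_b=\lim_{x\to\infty}[y_k-y,y_v]
\]
tends to zero by \eqref{light}. This completes the proof of assertion 2).

By Lemma \ref{sp}, each element of $\CM_b(\l)$ is the local limit of
elements $y_\eps\in\CM_b(\l+i\eps)$. These tend to zero at infinity, so
$[y_\eps,y_v]\to0$ as $x\to\infty$ for all $v\in\CD(\BL_{\max})$.
Together with \eqref{rk}, this is assertion 3). Theorem \ref{loc} is
proved.

\section{Proof of Theorem \ref{main}}\label{end}

Put $\CT=\bigcup_b\CT_b$, and let $\BL$ be a realization of $\ell$. Below
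$\Delta\subset\Omega$ is a union of non-degenerate compact intervals, one
in each component, and $\chi_\Delta$ is its indicator function. We use
the following consequence of variation of constants. If $\l_k$ is
bounded, and if $u_k$ and $(\ell-\l_k)u_k$ are bounded in $L^2(\Delta)$
and the latter functions vanish outside $\Delta$, then a subsequence of
$u_k$ converges locally on $\Omega$.

\subsection{Eigenvalues.}
The multiplicities are finite because the space of solutions is
finite-dimensional. Suppose that orthonormal eigenfunctions $u_k$ have
eigenvalues tending to $\l_0\notin\CT$. A subsequence converges locally.
By assertion 1) of Theorem \ref{loc} it is uniformly square integrable at
each end. Hence it converges in norm, which is impossible. This proves
assertion 2).

\subsection{The singular continuous spectrum.}
Let $\l\in\R\setminus\CT$ not be an eigenvalue. We claim that
\begin{equation}\label{lap}
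\limsup_{z\to\l,\ \im z>0}\|\chi_\Delta(\BL-z)^{-1}\chi_\Delta\|<\infty.
\end{equation}
We argue by contradiction, as is usual for the limiting absorption
principle; cf. \cite{A}. If \eqref{lap} fails, there are $\l_k\to\l$ with
$\im\l_k>0$, and functions $f_k\to0$ supported in $\Delta$, such that
$u_k=(\BL-\l_k)^{-1}f_k$ satisfies $\|\chi_\Delta u_k\|=1$. We may assume
that $u_k$ converges locally to a non-zero solution $u$ of
$\ell u=\l u$. Since
\[
\im\l_k\|u_k\|^2=\im(u_k,f_k)\to0,
\]
Theorem \ref{loc} shows that $\gf_b(u)=0$ at each end. Thus $u$ is square
integrable, and for $v\in\CD(\BL)$
\[
\sum_b\{u,v\}_b=\lim_{k\to\infty}\sum_b\{u_k,v\}_b=0.
\]
So $u\in\CD(\BL^*)=\CD(\BL)$, and $\l$ is an eigenvalue. This
contradiction proves \eqref{lap}.

Compactly supported functions are dense. Therefore \eqref{lap} implies
that the spectrum is purely a.c. outside the closed countable set
$\CT\cup\sigma_p(\BL)$; see Theorem XIII.19 in \cite{RS}. A countable set
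carries no continuous measure, and assertion 1) follows.

\subsection{The multiplicity.}
Choose a countable set of compactly supported functions which contains a
dense subset of $L^2(\Delta)$ for each $\Delta$ in a sequence exhausting
$\Omega$. For almost every $\l$ the limits of
$((\BL-\l-i\eps)^{-1}f,g)$ as $\eps\downarrow0$ exist for all $f,g$ in
this set. Fix such a $\l\notin\CT\cup\sigma_p(\BL)$. Let $f_\eps\to f$ in
$L^2$, with supports in a fixed compact set. By \eqref{lap}, the
functions $(\BL-\l-i\eps)^{-1}f_\eps$ converge locally to a function
$u_f$, which depends only on $f$ and is linear in $f$.

The form $f\mapsto\pi^{-1}\im(u_f,f)$ is the density of the spectral
measure at $\l$. For almost every $\l$ its rank equals
$\gm_{a.c.}(\l;\BL)$; see Chapter 1 of \cite{Y1}. By Theorem \ref{loc},
\[
2\im(u_f,f)=\lim_{\eps\downarrow0}2\eps\|(\BL-\l-i\eps)^{-1}f\|^2
=\sum_b\gf_b(u_f).
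\]
So the rank does not exceed $\sum_br_b$.

For the opposite inequality take arbitrary $g_b\in\CM_b(\l)$, and let
$g_{b,\eps}$ be their approximations from assertion 3) of Theorem
\ref{loc}. Let $\chi_b$ be a smooth cut-off function, equal to one near
$b$ and supported in the chosen neighbourhood of $b$. The function
$u_\eps=\sum_b\chi_bg_{b,\eps}$ has zero boundary forms, and so belongs
to $\CD(\BL)$. The functions $f_\eps=(\ell-\l-i\eps)u_\eps$ are supported
in a fixed compact set and converge to some $f$. Then $u_f=g_b$ near each
end $b$. Since $\gf_b$ has rank $r_b$ on $\CM_b(\l)$, the rank of our
form equals $\sum_br_b$.

Finally, $r_b=n_b(i)-n_b(\l)$ is locally constant on $\R\setminus\CT$ by
Theorem \ref{loc}. This gives assertion 3) and finishes the proof of
Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Spectral properties of Schr\"odinger
operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4)
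\textbf{2} (1975), 151--218.

\bibitem{ADH1} M. Aschenbrenner, L. van den Dries, J. van der Hoeven,
\emph{Maximal Hardy fields}, arXiv:2304.10846.

\bibitem{ADH2} M. Aschenbrenner, L. van den Dries, J. van der Hoeven,
\emph{The theory of maximal Hardy fields}, arXiv:2408.05232.

\bibitem{B} H. Behncke, \emph{Spectral theory of higher order
differential operators}, Proc. London Math. Soc. (3) \textbf{92} (2006),
139--160.

\bibitem{BH} H. Behncke, D. B. Hinton, \emph{Spectral theory of higher
order differential operators by examples}, J. Spectr. Theory \textbf{3}
(2013), 361--398.

\bibitem{BHR} H. Behncke, D. B. Hinton, C. Remling, \emph{The spectrum of
differential operators of order $2n$ with almost constant coefficients},
J. Differential Equations \textbf{175} (2001), 130--162.

\bibitem{BLY} R. Bessonov, M. Luki\'c, P. Yuditskii, \emph{Reflectionless
canonical systems, I: Arov gauge and right limits}, Integral Equations
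Operator Theory \textbf{94} (2022).

\bibitem{Bo} M. Boshernitzan, \emph{Uniform distribution and Hardy
fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem{E} M. S. P. Eastham, \emph{The asymptotic solution of linear
differential systems}, Clarendon Press, Oxford, 1989.

\bibitem{HW} P. Hartman, A. Wintner, \emph{A separation theorem for
continuous spectra}, Amer. J. Math. \textbf{71} (1949), 650--662.

\bibitem{K} T. Kato, \emph{On the adiabatic theorem of quantum
mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{Ki} A. Kiselev, \emph{Imbedded singular continuous spectrum for
Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{18} (2005),
571--603.

\bibitem{N} M. A. Naimark, \emph{Linear differential operators, Part II},
Ungar, New York, 1968.

\bibitem{P} D. B. Pearson, \emph{Singular continuous measures in
scattering theory}, Comm. Math. Phys. \textbf{60} (1978), 13--36.

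\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical
physics, IV}, Academic Press, New York, 1978.

\bibitem{Re} C. Remling, \emph{Essential spectrum and $L_2$-solutions of
one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc.
\textbf{124} (1996), 2097--2100.

\bibitem{Ro} M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl.
\textbf{93} (1983), 297--311.

\bibitem{W1} J. Weidmann, \emph{Zur Spektraltheorie von
Sturm--Liouville-Operatoren}, Math. Z. \textbf{98} (1967), 268--302.

\bibitem{W2} J. Weidmann, \emph{Spectral theory of ordinary differential
operators}, Lecture Notes in Math. \textbf{1258}, Springer, Berlin, 1987.

\bibitem{Y1} D. R. Yafaev, \emph{Mathematical scattering theory: general
theory}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y2} D. R. Yafaev, \emph{Spectral and scattering theory for
differential and Hankel operators}, Adv. Math. \textbf{308} (2017),
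713--766.

\end{thebibliography}

\end{document}
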